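\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title[Extensions of simple algebras]{Strongly separable coalgebra-Galois
extensions of simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strongly separable extensions are the algebraic counterparts of subfactors of
finite index. We prove that every nonzero commutative algebra $\Lambda$ is the
centre of a strongly separable coalgebra-Galois extension of a simple algebra,
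which has any prescribed index and the same ideals as $\Lambda$. In particular,
the semiprime form of Maschke's theorem fails for these extensions, and we show
that it fails for irreducible ones as well. The main tool is a theorem which
realises monoidal categories, not necessarily semisimple or abelian, by
bimodules over simple algebras.
\end{abstract}
\maketitle

\section{Introduction}
\noindent An extension of algebras $B\subset A$ is {\em strongly separable} if
it has a conditional expectation and a separability idempotent which are dual to
each other up to a scalar, the index. Kadison \cite{Kad1,Kad2} introduced this
notion as an algebraic version of a subfactor of finite index. Brzezi\'nski
\cite{Brz} used integrals to give criteria for a coalgebra-Galois extension to be
separable, split or strongly separable, and derived Maschke-type theorems for
modules. Such criteria are useful because they transfer structure between $B$
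and $A$. For instance, the two algebras in a strongly separable extension have
the same global dimension \cite{Kad1}, and one is semisimple or quasi-Frobenius
exactly when the other is \cite{CaeKad}.

The transfer of information about {\em ideals} is a harder problem. Its basic
case is Maschke's theorem in the semiprime form: if $B$ is semiprime, is $A$
semiprime? The answer is positive for skew group rings of finite groups of
invertible order \cite{FisMon} and for smash products with duals of finite group
algebras \cite{CohMon}. The question for semisimple Hopf algebras goes back to
\cite{CohFis}. It has a positive answer for Noetherian $B$ \cite{SkrOys}, and it
led to the comparison of prime spectra in Hopf-Galois extensions \cite{MonSch}.
When $B$ is simple, there are two further reasons to expect a positive answer.
A finitely generated projective $H$-separable extension of a simple ring is
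simple \cite{Sug}, and a finite index extension of a simple $C^*$-algebra is a
finite direct sum of simple algebras \cite{Izu}.

We show that for strongly separable coalgebra-Galois extensions the answer is
negative, and that simplicity of $B$ puts no restriction at all on the centre or
on the prime spectrum of $A$ beyond those that hold for commutative algebras.
Let $\Lambda$ be any nonzero commutative algebra over any field, and let $t$ be
any nonzero scalar. Theorem~\ref{main} provides such an extension, of index $t$,
in which $B$ is simple, the centre of $A$ is $\Lambda$, and $I\mapsto IA$ is a
product-preserving bijection from the ideals of $\Lambda$ to those of $A$. It
also provides an irreducible extension whose proper ideals correspond to the
ideals of $\Lambda$, while its standard invariant does not depend on $\Lambda$.

The proof rests on Theorem~\ref{real}, which realises a rigid monoidal category
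by bimodules over a simple algebra under a non-degeneracy condition. The analytic
prototypes are Popa's reconstruction theorem \cite{Pop} and the realisations of
unitary tensor categories over simple $C^*$-algebras in \cite{HarHer,Kit}. Our
construction is an algebraic form of that of Doplicher and Roberts \cite{DopRob},
and its simplicity is proved by adapting the argument of Cuntz \cite{Cun}. What
matters here is that non-degeneracy, unlike positivity, allows nilpotent
endomorphisms of nonzero trace. Categories with such endomorphisms appear in
\cite{Del,KOK}. The ones we use are variants of Deligne's partition category
\cite{Del}, of the kind studied in \cite{Kno,Mor}.

Two limitations should be stated. Our algebras $B$ are purely infinite. They
cannot be Goldie, by Proposition~\ref{goldie}, and we do not know whether they
can be stably finite. Also, our results do not bear on the original question of
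\cite{CohFis} about finite-dimensional Hopf algebras.

Section~2 collects definitions and two elementary facts. Section~3 proves the
realisation theorem. In Section~4 we construct the categories to which it is
applied, and in Section~5 we determine the ideals of the resulting extensions.
Section~6 contains the main theorem, together with versions for a cosemisimple
coalgebra and for bundles associated to a $PGL_2$-torsor.

Throughout, $k$ is a field, and algebras are associative unital $k$-algebras.
Ideals are two-sided. A {\em central simple} algebra is a simple algebra with
centre $k$; it need not be finite-dimensional. The identity morphism of an object
$X$ is also written $X$, and $X^n$ is the $n$-th tensor power of $X$. We write
$\C(X,Y)$ for the morphisms from $X$ to $Y$ in a category $\C$.

\section{Preliminaries on strongly separable and coalgebra-Galois extensions}

\begin{definition}[\cite{Kad2}, {\cite[Section~6]{Brz}}]
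An extension $B\subset A$ is {\em strongly separable of index} $t\in k^\times$ if
there are a $B$-bimodule map $E:A\to B$ with $E(1)=1$ and an element
$u=\sum_i u_i\otimes u^i\in A\otimes_BA$ such that, for all $a\in A$,
\[
au=ua,\qquad \sum_iu_iu^i=1,\qquad
\sum_iE(au_i)u^i=t^{-1}a=\sum_iu_iE(u^ia).
\]
The extension is {\em irreducible} if the centraliser of $B$ in $A$ is $k$.
\end{definition}

The last two equations show that $A$ is finitely generated and projective over
$B$ on each side. The tensor product over $k$ of two strongly separable extensions
is strongly separable, and the indices multiply.

\begin{definition}[\cite{BrzHaj}]
Let $A$ be an algebra and a right comodule over a coalgebra $C$, with coaction
$\rho$. Put $B=\{b\in A\mid \rho(ba)=b\rho(a)\text{ for all }a\in A\}$. Then
$B\subset A$ is a {\em coalgebra-Galois extension}, written $A(B)^C$, if the map
$\can:A\otimes_BA\to A\otimes C$, $a\otimes a'\mapsto a\rho(a')$, is bijective.
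\end{definition}

\begin{lemma}\label{basis}
Let $B\subset A$ be an extension of algebras.

(1) If the left $B$-module $A$ has a basis $1,a$, then the extension is
coalgebra-Galois for a coalgebra of dimension two.

(2) If it has a basis of units $a_1=1,a_2,\dots,a_n$, then the extension is
coalgebra-Galois for the coalgebra spanned by $n$ group-like elements.
\end{lemma}
\begin{proof}
In (1), let $C$ have a basis $c_1,v$, where $c_1$ is group-like and $v$ has
coproduct $v\otimes c_1+c_1\otimes v$. Put $\rho(1)=1\otimes c_1$ and
$\rho(a)=a\otimes c_1+1\otimes v$. In (2), let $c_1,\dots,c_n$ be the group-like
elements and put $\rho(a_i)=a_i\otimes c_i$. In both cases extend $\rho$ left
$B$-linearly. It is a coaction, and $\rho(x)=x\rho(1)$ holds only for $x\in B$.
The map $\can$ is left $A$-linear and sends a basis to a basis.
\end{proof}

The following standard localisation argument shows where counterexamples to
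Maschke's theorem cannot be found.

\begin{proposition}\label{goldie}
A strongly separable extension $A$ of a semiprime right Goldie algebra $B$ is
semiprime right Goldie.
\end{proposition}
\begin{proof}
Let $S$ be the set of regular elements of $B$ and let $Q=BS^{-1}$. Since $A$ is
projective over $B$ on both sides, the elements of $S$ are regular in $A$. Left
multiplication by $s\in S$ is therefore injective on the right $Q$-module
$A\otimes_BQ$. This module has finite length, so the multiplication is bijective.
Hence $S$ is a right Ore set in $A$, and $AS^{-1}=A\otimes_BQ$. The image of $u$
is a separability idempotent for $Q\subset AS^{-1}$. As $Q$ is semisimple, so is
$AS^{-1}$ \cite{HirSug}, and Goldie's theorem applies.
\end{proof}

\section{Monoidal categories of bimodules over simple algebras}
\noindent Let $\C$ be a small $k$-linear strict monoidal category whose unit
object satisfies $\C(\one,\one)=k$. Let a group $G$ act faithfully on $\C$ by
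$k$-linear strict monoidal automorphisms which fix every object. Write $\C^G$ for
the category with the same objects and with the $G$-invariant morphisms.

\begin{definition}\label{nondeg}
The pair $(\C,G)$ is {\em non-degenerate} if the following conditions hold.

(i) The category $\C^G$ is rigid.

(ii) In $\C^G$ there are an object $Z$ and morphisms $s_1,s_2:\one\to Z$ and
$r_1,r_2:Z\to\one$ such that $r_is_j=\delta_{ij}$ and every object is a retract of
some $Z^n$.

(iii) Every nonzero morphism $\one\to X$ in $\C$ has a left inverse.
\end{definition}

The group $G$ may be trivial. If $\C$ is additive and is generated by one object
$T$ under tensor products, direct sums and retracts, then (ii) holds with
$Z=\one\oplus\one\oplus T$. No finiteness is required of the morphism spaces.

\begin{theorem}\label{real}
If $(\C,G)$ is non-degenerate, then there are a central simple algebra $B$ and a
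fully faithful $k$-linear strong monoidal functor $F$ from $\C^G$ to the category
of $B$-bimodules.
\end{theorem}

We first construct $B$ and $F$. For objects $X,Y$ put
\[
\M_0(X,Y)=\bigoplus_{d\in\Z}\ \varinjlim_n\ \C(Z^n\otimes X,\,Z^{n+d}\otimes Y).
\]
The transition maps are $\phi\mapsto Z\otimes\phi$. They are injective because
$\one$ is a retract of $Z$. We write $[\phi]$ for the class of $\phi$, and call
$d$ its degree. Composing suitable representatives makes $\M_0$ a category. It
contains $\C$ in degree zero, and $G$ acts on it. Let $\M$ be the skew category,
\[
\M(X,Y)=\bigoplus_{g\in G}\M_0(X,Y)g,\qquad
(\alpha g)\circ(\beta h)=(\alpha\circ g(\beta))\,gh .
\]
For each object $W$, the rule $([\phi]g)\otimes W=[\phi\otimes W]g$ defines an
endofunctor of $\M$. The identity morphism of $Z^n$ represents mutually inverse
morphisms $\one\to Z^n$ and $Z^n\to\one$ in $\M$, of degrees $-n$ and $n$. Hence
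every object is a retract of $\one$ in $\M$.

Put $F(X)=\M(\one,X)$, $B=F(\one)$ and $B_0=\M_0(\one,\one)$. The formula
\begin{equation}\label{prod}
m\cdot m'=(m\otimes Y)\circ m'\in F(X\otimes Y),\qquad m\in F(X),\ m'\in F(Y),
\end{equation}
defines an associative product. In particular $B$ is an algebra, containing $B_0$
and $G$, and each $F(X)$ is a $B$-bimodule. The induced map
$F(X)\otimes_BF(Y)\to F(X\otimes Y)$ is bijective. Indeed, if $p:\one\to X$ and
$i:X\to\one$ are morphisms of $\M$ with $p\circ i=X$, then its inverse is
$n\mapsto p\otimes((i\otimes Y)\circ n)$.

For $w:Y\to Y'$ in $\C^G$ put $F(w)(m')=w\circ m'$. Since $w$ is invariant,
$(X\otimes w)\circ(m\otimes Y)=(m\otimes Y')\circ w$ for all $m\in F(X)$. This
shows that $F(w)$ is a bimodule map and that (\ref{prod}) is natural. So $F$ is a
strong monoidal functor on $\C^G$.

We shall use duality in the following form. By (i) and (ii), for every $m$ there
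are an integer $j$ and morphisms $c:\one\to Z^j\otimes Z^m$ and
$e:Z^m\otimes Z^j\to\one$ with $(e\otimes Z^m)(Z^m\otimes c)=Z^m$. For
$\phi:Z^m\to Z^n\otimes X$ in $\C$ put $\phi^\flat=(Z^j\otimes\phi)c$. Then
\begin{equation}\label{flat}
[\phi]\cdot[c]=[\phi^\flat],\qquad
\phi=(e\otimes Z^n\otimes X)(Z^m\otimes\phi^\flat),
\end{equation}
where $[c]\in B_0$ and $[\phi],[\phi^\flat]\in F(X)$.

Define a linear projection $\Pi:F(X)\to\C(\one,X)$ as follows. It vanishes on
$[\phi]g$ unless $g=1$ and $[\phi]$ has degree zero, and
\[
\Pi([\phi])=(r_2^{\otimes n}\otimes X)\,\phi\,s_2^{\otimes n}
\qquad\text{for }\phi:Z^n\to Z^n\otimes X .
\]
This is well defined because $r_2s_2=1$. Finally, consider the $G$-invariant
elements $p_N=[r_1\otimes r_2^{\otimes(N-1)}]$ and
$q_N=[s_1\otimes s_2^{\otimes(N-1)}]$ of $B_0$. They satisfy $p_Nq_N=1$.

\begin{lemma}\label{average}
Let $a=\sum_ga_gg\in F(X)$, where $a_g\in\M_0(\one,X)$.

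(1) For all large $N$, we have $p_Naq_N=\sum_g\Pi(a_g)g$.

(2) For every nonzero $b\in B_0$ there are $x,y\in B_0$ with $xby=1$.

(3) There are finitely many $x_i,y_i\in B_0$ such that $\sum_ix_iy_i=1$ and
$\sum_ix_iay_i=\Pi(a)$.
\end{lemma}
\begin{proof}
(1) As $p_N$ and $q_N$ are invariant, we may assume that $a=[\phi]$ with
$\phi:Z^n\to Z^{n+d}\otimes X$. Let $N>n+|d|$. If $d\geq0$, then $p_Naq_N$ is
represented by
\[
\bigl(Z^d\otimes r_1\otimes r_2^{\otimes(N-1)}\otimes X\bigr)\circ
\bigl(s_1\otimes s_2^{\otimes(N-n-1)}\otimes\phi s_2^{\otimes n}\bigr).
\]
For $d=0$ this is $\Pi(a)$. For $d>0$ it vanishes, since $r_1s_2$ occurs in
position $d+1$. If $d<0$, then $p_Naq_N$ is represented by
\[
\bigl(r_1\otimes r_2^{\otimes(N-1)}\otimes X\bigr)\circ
\bigl(Z^{|d|}\otimes s_1\otimes s_2^{\otimes(N-n-1)}\otimes
\phi s_2^{\otimes n}\bigr).
\]
This vanishes, since $r_2s_1$ occurs in position $|d|+1$.

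(2) Let $[\phi]$ be a nonzero homogeneous component of $b$. By (\ref{flat}),
$\phi^\flat\neq0$, so $\phi^\flat$ has a left inverse $\alpha$. The component of
$[\alpha]b[c]$ of degree zero is $[\alpha\phi^\flat]=1$. By (1), we can take
$x=p_N[\alpha]$ and $y=[c]q_N$.

(3) Call a map $z\mapsto\sum_ix_izy_i$ an {\em average} if $x_i,y_i\in B_0$ and
$\sum_ix_iy_i=1$. A composite of averages is an average. By (1), some average
takes $a$ to an element $a'=\sum_gw_gg$ with $w_g\in\C(\one,X)$ and $w_1=\Pi(a)$.
Each $w_g$ commutes with $B_0$, since both of its products with $[\phi]\in B_0$
equal $[\phi\otimes w_g]$.

Suppose that $w_h\neq0$ for some $h\neq1$. By (ii), $h$ moves some morphism
between powers of $Z$. So there is $b\in B_0$ with $h(b)\neq b$, and by (2) there
are $x,y\in B_0$ with $x(b-h(b))y=1$. The map $z\mapsto x(zb-h(b)z)y$ is an
average. It takes $a'$ to $\sum_gw_gb_gg$, where
\[
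b_g=x\,(g(b)-h(b))\,g(y),\qquad b_1=1,\qquad b_h=0 .
\]
By (1), a further average takes this to $\sum_g\Pi(b_g)w_gg$, and $\Pi(b_g)\in k$.
We have kept the term $w_1$, removed the term $w_hh$, and created no new terms.
The assertion follows by induction on the number of terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
Let $b=\sum_gb_gg$ be a nonzero element of an ideal of $B$. After multiplying by
an element of $G$, we may assume that $b_1\neq0$. Choose $x,y\in B_0$ with
$xb_1y=1$. Then $\Pi(xby)=1$, and this element lies in the ideal by
Lemma~\ref{average}(3). Thus $B$ is simple.

If $a\in F(X)$ commutes with $B$, then $a=\Pi(a)\in\C(\one,X)$ by
Lemma~\ref{average}(3). Commuting with $G$ then means that $a$ is invariant. So
$F$ maps $\C^G(\one,X)$ bijectively onto the bimodule maps $B\to F(X)$. For
$X=\one$ this says that the centre of $B$ is $k$. Since $\C^G$ is rigid and $F$ is
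strong monoidal, it also implies that $F$ is fully faithful.
\end{proof}

\section{Categories of labelled partitions}
\noindent Let $\Gamma$ be a commutative algebra with a linear form $f$. We define
a monoidal category with objects $T^n$, $n\geq0$. Put
\[
\C(T^m,T^n)=\bigoplus_\pi\ \bigotimes_{\text{blocks of }\pi}\Gamma ,
\]
where $\pi$ runs over the partitions of a set of $m$ input points and $n$ output
points. Thus morphisms are spanned by partitions whose blocks carry labels from
$\Gamma$.

To compose two labelled partitions, identify the outputs of the first with the
inputs of the second, and merge blocks which meet. The label of a merged block is
the product of the labels involved. A merged block which has no remaining input or
output, and has label $\gamma$, is replaced by the scalar $f(\gamma)$. Composition
is associative: either way of composing three partitions forms the connected
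components of the whole diagram and multiplies the labels in each. The tensor
product is juxtaposition. We adjoin formal finite direct sums, ordered
lexicographically in tensor products, and denote the resulting strict monoidal
category by $\C=\C(\Gamma,f)$.

We have $\C(\one,\one)=k$ and $\C(\one,T)=\Gamma$. For $\gamma\in\Gamma$, let
$\hat\gamma:T\to T$ be the partition with one block, labelled $\gamma$. The
partitions with one block, labelled $1$, give morphisms $\mu:T^2\to T$,
$\eta:\one\to T$, $\Delta:T\to T^2$ and $\eps:T\to\one$. They make $T$ a
commutative Frobenius algebra:
\begin{equation}\label{frob}
(\mu\otimes T)(T\otimes\Delta)=\Delta\mu=(T\otimes\mu)(\Delta\otimes T),
\qquad \mu\Delta=T,\qquad \eps\eta=f(1).
\end{equation}
In particular $T$ is self-dual, by means of $\eps\mu$ and $\Delta\eta$. A group of
automorphisms of $\Gamma$ which preserve $f$ acts on $\C$ through the labels, and
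it fixes $\mu,\eta,\Delta,\eps$.

\begin{definition}\label{adm}
Let $G$ be a group of automorphisms of $\Gamma$ preserving $f$. The triple
$(\Gamma,f,G)$ is {\em admissible} if the following conditions hold.

(a) $f(1)\neq0$, and $\ker f$ contains no nonzero ideal.

(b) For every finite-dimensional subspace $S\subset\Gamma$ and every $n$, there
are pairwise orthogonal idempotents $e_1,\dots,e_n\in\Gamma$ such that
multiplication by each $e_i$ is injective on $S$.
\end{definition}

For a morphism $v:\one\to W\otimes T$ in $\C$, put
\[
I(v)=\{\mu(h\otimes T)v\mid h\in\C(W,T)\}\subset\C(\one,T)=\Gamma .
\]
This is an ideal, because $h$ can be replaced by $\hat\gamma h$. The next lemma
says that $v$ is divisible by this ideal.

\begin{lemma}\label{content}
Let $(\Gamma,f,G)$ be admissible. Every $v:\one\to W\otimes T$ is a finite sum
$\sum_i(W\otimes\hat\gamma_i)v_i$ with $\gamma_i\in I(v)$ and
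$v_i:\one\to W\otimes T$.
\end{lemma}
\begin{proof}
By treating direct summands separately we may assume that $W=T^n$. Put $I=I(v)$.
Write $v=\sum_\pi v_\pi$, where $\pi$ runs over the partitions of
$\{1,\dots,n+1\}$. If $\pi$ has $r+1$ blocks, regard $v_\pi$ as an element of
$\Gamma\otimes\Gamma^{\otimes r}$, the first factor belonging to the block which
contains $n+1$. We must show that $v_\pi\in I\otimes\Gamma^{\otimes r}$ for every
$\pi$. Fix a partition $\sigma$ and assume, by induction, that this holds for all
strictly finer partitions.

Let $\sigma$ have blocks $b_0,b_1,\dots,b_r$, with $n+1\in b_0$. Choose a
finite-dimensional $S\subset\Gamma$ with $v_\sigma\in\Gamma\otimes S^{\otimes r}$.
Let $e_0,e_1,\dots,e_r$ be pairwise orthogonal idempotents such that
multiplication by each of $e_1,\dots,e_r$ is injective on $S$. Let
$\gamma_1,\dots,\gamma_r\in\Gamma$. Define $h:T^n\to T$ to be the partition
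$\sigma$, with $n+1$ as its output, in which $b_0$ has label $e_0$ and $b_i$ has
label $e_i\gamma_i$ for $i\geq1$.

Consider the terms $\mu(h\otimes T)v_\pi$. If some block of $\pi$ meets two blocks
of $\sigma$, then two orthogonal idempotents are multiplied together, and the term
is zero. If $\pi$ is strictly finer than $\sigma$, then the term lies in $I$ by
the inductive assumption. The sum of all the terms lies in $I$. Hence so does the
term with $\pi=\sigma$, which is
\[
e_0\,\bigl(\id\otimes f(e_1\gamma_1\,\cdot\,)\otimes\dots\otimes
f(e_r\gamma_r\,\cdot\,)\bigr)(v_\sigma).
\]
By (a) and the choice of $e_i$, the forms $f(e_i\gamma\,\cdot\,)$,
$\gamma\in\Gamma$, have no common nonzero zero on $S$. So they span $S^*$. It
follows that $e_0v_\sigma\in I\otimes S^{\otimes r}$, where $e_0$ multiplies the
first factor.

Now take $2r$ idempotents as in (b), and let $e$ be the sum of the first $r$ of
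them. Apply the above with $e_0=1-e$ and the first $r$ idempotents, and then with
$e_0=e$ and the last $r$. Adding the results gives
$v_\sigma\in I\otimes S^{\otimes r}$.
\end{proof}

\begin{corollary}\label{isnondeg}
If $(\Gamma,f,G)$ is admissible, then $(\C(\Gamma,f),G)$ is non-degenerate.
\end{corollary}
\begin{proof}
The action is faithful since $\C(\one,T)=\Gamma$. Conditions (i) and (ii) of
Definition~\ref{nondeg} hold with $Z=\one\oplus\one\oplus T$. Let $v:\one\to W$ be
nonzero. Then $v\otimes\eta\neq0$, so by Lemma~\ref{content} the ideal
$I(v\otimes\eta)=\{hv\mid h\in\C(W,T)\}$ is nonzero. By (a), the scalar
$\eps hv=f(hv)$ is nonzero for some $h$. This gives (iii).
\end{proof}

An arbitrary commutative algebra need not have a form satisfying (a), and it need
not have any nontrivial idempotents. The role of $G$ is to let us add both without
changing the invariants or the stable ideals.

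\begin{proposition}\label{triple1}
Let $\Lambda\neq0$ be a commutative algebra and let $t\in k^\times$. There is an
admissible triple $(\Gamma,f,G)$ such that $f(1)=t$, $\Gamma^G=\Lambda$, and
$I\mapsto I\Gamma$ is a bijection from the ideals of $\Lambda$ onto the $G$-stable
ideals of $\Gamma$.
\end{proposition}
\begin{proof}
Choose a totally ordered basis $J$ of $\Lambda$ which contains $1$. Let $K$ be the
field of rational functions over $k$ in variables $y_{n,j}$, where $n\in\Z$ and
$j\in J$. Let $\sigma$ be its automorphism $y_{n,j}\mapsto y_{n+1,j}$. Order
$\Z\times J$ lexicographically, and use this to order the group of Laurent
monomials lexicographically. The order is $\sigma$-invariant, so $K$ embeds
equivariantly in the corresponding field of Hahn series. The series of an element
of $K$ involves only finitely many variables. In particular $K^\sigma=k$. For
$z\in K$, let $\theta(z)$ be the constant term of its series, and let
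$\theta_j(z)$ be the sum over $n$ of the coefficients of the monomials $y_{n,j}$.
These linear forms are $\sigma$-invariant.

Fix a prime $\ell$ which is invertible in $k$. Let $D$ be the algebra of functions
$\Z\to K$ which are periodic with period a power of $\ell$. Write
$\langle d\rangle\in K$ for the mean of $d\in D$ over a period. The group $G=\Z^2$
acts faithfully on $D$, one generator by translation and the other by $\sigma$,
and $D^G=k$. A nonzero ideal of $D$ contains the indicator function of a residue
class, so the only nonzero $G$-stable ideal is $D$. Put $\Gamma=\Lambda\otimes D$
and
\[
f(j\otimes d)=\theta_j(\langle d\rangle)+t\,\delta_{j,1}\,
\theta(\langle d\rangle),\qquad j\in J,\ d\in D .
\]
Then $f$ is invariant, $f(1)=t$ and $\Gamma^G=\Lambda$.

We show that a $G$-stable ideal $\mathfrak a$ equals $I\otimes D$, where
$I=\mathfrak a\cap\Lambda$. Passing to $\Lambda/I$, we may assume that $I=0$.
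Suppose that $\sum_{i=1}^r\lambda_i\otimes d_i$ is a nonzero element of
$\mathfrak a$ with $r$ minimal. For these $\lambda_i$, the possible values of
$d_1$ form a nonzero stable ideal of $D$, so we may take $d_1=1$. By minimality,
$g-1$ kills the element for every $g\in G$. It therefore lies in
$\mathfrak a\cap\Lambda=0$, a contradiction. This proves the statement about
ideals.

The largest ideal contained in $\ker f$ is stable, so it has the form
$I\otimes D$. For $\lambda\in\Lambda$, the scalar $f(\lambda\otimes y_{0,j})$ is
the coefficient of $j$ in $\lambda$. Hence $I=0$, which proves (a).

For (b), regard the elements of $S$ as functions $\Z\to\Lambda\otimes K$ with a
common period $q$, a power of $\ell$. Choose $\ell^m\geq n$, and let $e_i$ be the
indicator function of the set of $x\in\Z$ with
$\lfloor x/q\rfloor\equiv i\pmod{\ell^m}$. These sets are disjoint, and each
contains $q$ consecutive integers.
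\end{proof}

\begin{proposition}\label{triple2}
Let $\Lambda\neq0$ be a commutative algebra and let $t\in k^\times$. There is an
admissible triple $(\Gamma',f',G')$ with $f'(1)=t$ and with the following
properties.

(1) $(\Gamma'^{\otimes r})^{G'}=k$ for every $r$.

(2) There is a bijection, preserving inclusions and products, from the set of all
ideals of $\Lambda$ onto the set of proper $G'$-stable ideals of $\Gamma'$.
\end{proposition}
\begin{proof}
Take $(\Gamma,f,G)$ from Proposition~\ref{triple1}. Let $\Gamma'$ be the algebra
of sequences $\gamma=(\gamma_s)_{s\in\Z}$ in $\Gamma$ for which there is a scalar
$c\in k$ with $\gamma_s=c$ for almost all $s$. Put
$f'(\gamma)=ct+\sum_sf(\gamma_s-c)$. Let $G'=G\times\Z$, where $G$ acts on all the
coordinates and $\Z$ shifts them.

A nonzero ideal of $\Gamma'$ contains a nonzero ideal of one coordinate copy of
$\Gamma$, and on that copy $f'$ equals $f$. This gives (a). For (b), choose $N$ so
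that every sequence in $S$ equals its scalar $c$ for $|s|\geq N$. Take idempotents
$e_i\in\Gamma$ as in (b) for the span of all coordinates of elements of $S$. Then
use the sequences equal to $e_i$ for $|s|\leq N$ and to $0$ elsewhere.

For a finite set $U\subset\Z$ put $\Gamma_U=k1\oplus\bigoplus_{s\in U}\Gamma$.
Every element of $\Gamma'^{\otimes r}$ lies in some $\Gamma_U^{\otimes r}$. If it
is invariant, it also lies in $\Gamma_V^{\otimes r}$ for a translate $V$ of $U$
disjoint from $U$. Since $\Gamma_U\cap\Gamma_V=k$, this proves (1).

Let $\mathfrak a$ be a stable ideal. The coordinates of its elements form a
$G$-stable ideal $I\Gamma$, and $\bigoplus_sI\Gamma\subset\mathfrak a$. If every
element of $\mathfrak a$ has $c=0$, then equality holds. Otherwise $I=\Lambda$ and
$\mathfrak a=\Gamma'$. So $I\mapsto\bigoplus_sI\Gamma$ is the bijection in (2).
\end{proof}

\section{Ideals in strongly separable extensions}
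\noindent Let $(\Gamma,f,G)$ be admissible and put $t=f(1)$. By
Corollary~\ref{isnondeg}, the construction of Section~3 applies to
$\C=\C(\Gamma,f)$. Let $B$ and $F$ be the resulting algebra and functor. Then
$A=F(T)$ is an algebra with product $aa'=F(\mu)(a\cdot a')$. It contains $B$ by
means of the split injection $F(\eta)$, and it contains $\Gamma=\C(\one,T)$ as a
subalgebra.

\begin{theorem}\label{ideals}
The algebra $B$ is central simple, and $B\subset A$ is a strongly separable
extension of index $t$. The centre of $A$ and the centraliser of $B$ in $A$ are
both equal to $\Gamma^G$. The map $I\mapsto IA$ is a bijection, preserving
inclusions and products, from the $G$-stable ideals of $\Gamma$ onto the ideals
of $A$.
\end{theorem}
\begin{proof}
The first assertion is part of Theorem~\ref{real}. Put $E=t^{-1}F(\eps)$ and
$u=F(\Delta\eta)(1)\in F(T^2)\cong A\otimes_BA$. Applying $F$ to (\ref{frob}) and
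to the unit and counit axioms gives the equations of strong separability.

Let $\gamma\in\Gamma$ and $a=[\phi]g$, where $\phi:Z^m\to Z^n\otimes T$. From
(\ref{prod}) and the commutativity of $T$ we obtain
\begin{equation}\label{comm}
\gamma a=[(Z^n\otimes\hat\gamma)\phi]\,g,\qquad a\gamma=g(\gamma)a .
\end{equation}
Hence $\Gamma^G$ is central in $A$. By Theorem~\ref{real}, the centraliser of $B$
is $\C^G(\one,T)=\Gamma^G$. This proves the statement about the centre.

Equation (\ref{comm}) also shows that $\Pi:A\to\Gamma$ is left $\Gamma$-linear,
and that $AI=IA$ for every $G$-stable ideal $I$ of $\Gamma$. Thus $IA$ is an
ideal, $(IA)(I'A)=II'A$, and $IA\cap\Gamma=\Pi(IA)=I$. So the map $I\mapsto IA$ is
injective, preserves products, and preserves and reflects inclusions.

It remains to prove surjectivity. Let $\mathfrak a$ be an ideal of $A$ and put
$I=\mathfrak a\cap\Gamma$. This ideal is stable, because
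$g\gamma g^{-1}=g(\gamma)$. By Lemma~\ref{average}(3),
$\Pi(\mathfrak a)\subset I$. Let $a\in\mathfrak a$, and let $[\phi]g$ be one of
its homogeneous components with respect to $\Z\times G$, where
$\phi:Z^m\to Z^n\otimes T$. We show that $[\phi]\in IA$. Replacing $a$ by
$ag^{-1}$, we may assume that $g=1$.

Take $j$, $c$ and $e$ as in (\ref{flat}). Every morphism $h:Z^{j+n}\to T$ of $\C$
defines an element $[h]\in A$. The only component of $a$ which contributes to
$\Pi([h]a[c])$ is $[\phi]$. Therefore
\[
\mu(h\otimes T)\phi^\flat=\Pi([h]a[c])\in I .
\]
As $h$ is arbitrary, $I(\phi^\flat)\subset I$. By Lemma~\ref{content},
$\phi^\flat=\sum_i(Z^{j+n}\otimes\hat\gamma_i)v_i$ with $\gamma_i\in I$. Put
$\phi_i=(e\otimes Z^n\otimes T)(Z^m\otimes v_i)$. By (\ref{flat}),
$\phi=\sum_i(Z^n\otimes\hat\gamma_i)\phi_i$, and by (\ref{comm}),
$[\phi]=\sum_i\gamma_i[\phi_i]\in IA$. Hence $\mathfrak a=IA$.
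\end{proof}

\section{Strongly separable coalgebra-Galois extensions}
\noindent We now make these extensions coalgebra-Galois and obtain the main
result.

\begin{theorem}\label{main}
Let $k$ be a field, let $\Lambda\neq0$ be a commutative $k$-algebra, and let
$t\in k^\times$. In each of the following two cases there is a strongly separable
coalgebra-Galois extension $A(B)^C$ of index $t$, with $B$ central simple and
$\dim C=2$, which has the stated properties.

(1) The centre of $A$ is $\Lambda$, and $I\mapsto IA$ is a bijection from the
ideals of $\Lambda$ onto the ideals of $A$. It preserves inclusions and products.

(2) The extension is irreducible, and there is a bijection from the set of all
ideals of $\Lambda$ onto the set of proper ideals of $A$ which preserves
inclusions and products. Moreover, the $B$-bimodules $A^{\otimes_Bn}$, $n\geq0$,
and the bimodule maps between them form the category of unlabelled partitions with
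parameter $t$. In particular, this monoidal category does not depend on $\Lambda$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{ideals} to the triple of Proposition~\ref{triple1} in case (1),
and to that of Proposition~\ref{triple2} in case (2). In case (2), the invariant
labelled partitions are the linear combinations of partitions with all labels
equal to $1$, by Proposition~\ref{triple2}(1), and $F$ is fully faithful. So we
obtain an extension $B\subset A$ which has all the required properties, except
possibly for being coalgebra-Galois.

Let $L$ be the Leavitt algebra of type $(1,2)$. It is central simple, and
$L\cong L\oplus L$ as left $L$-modules \cite{Lea}. (It is the algebra that
Theorem~\ref{real} produces from finite-dimensional vector spaces with $Z=k^2$.)
Put $B'=B\otimes L$ and $A'=A\otimes L$. Then $B'$ is central simple, and
$B'\subset A'$ is strongly separable of index $t$. Since $L$ is central simple,
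$\mathfrak a\mapsto\mathfrak a\otimes L$ is a product-preserving bijection between
the ideals of $A$ and of $A'$, and the two algebras have the same centre. For
every $B$-bimodule $M$, the $B'$-central elements of $M\otimes L$ are the
$B$-central elements of $M$. Hence the functor $X\mapsto F(X)\otimes L$ is again
fully faithful. So $B'\subset A'$ retains all the properties obtained so far.

The left $B$-module $P=\ker E$ is finitely generated and projective. It is nonzero
because $F$ is faithful and $t^{-1}\eta\eps\neq T$. It is therefore a generator,
as $B$ is simple. Put $P'=P\otimes L$. Then $P'\cong P'\oplus P'$ and
$B'\cong B'\oplus B'$ as left $B'$-modules. It follows that each of $P'$ and $B'$
is a direct summand of the other. If $P'\cong B'\oplus Q$, then
$P'\cong B'\oplus B'\oplus Q\cong B'\oplus P'$. In the same way
$B'\cong P'\oplus B'$. Thus $P'\cong B'$. So $A'=B'\oplus P'$ has a left
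$B'$-basis $1,a$, and Lemma~\ref{basis}(1) applies.
\end{proof}

\begin{corollary}
Over every field and for every index, the following hold.

(1) There is an irreducible strongly separable coalgebra-Galois extension of a
simple algebra which contains a nonzero ideal of square zero.

(2) Every nonempty spectral space is homeomorphic to the prime spectrum of a
strongly separable coalgebra-Galois extension of a simple algebra.
\end{corollary}
\begin{proof}
For (1), take $\Lambda=k[x]/(x^2)$ in Theorem~\ref{main}(2). For (2), choose by
\cite{Hoc} a commutative $k$-algebra $\Lambda$ with the given spectrum. Prime
ideals and the Zariski topology are defined in terms of inclusions and products
of ideals, so Theorem~\ref{main}(1) applies.
\end{proof}

Thus there can be infinitely many primes of $A$ over the zero ideal of $B$, and
they can form infinite chains. When $k$ has characteristic zero and $t$ is not a
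non-negative integer, the category in Theorem~\ref{main}(2) has semisimple
pseudo-abelian envelope \cite{Del}. So even a semisimple standard invariant does
not force $A$ to be semiprime.

The coalgebra in Theorem~\ref{main} is not cosemisimple, but this is not the
source of the nilpotent ideals.

\begin{proposition}
Theorem~\ref{main}(1) remains true if the condition $\dim C=2$ is replaced by the
condition that $C$ is spanned by eight group-like elements.
\end{proposition}
\begin{proof}
Let $e_{ij}$ be the matrix units of $M_2(k)$ and put $q=e_{11}-e_{12}+e_{21}$, so
that $\tr(q)=\tr(q^{-1})=1$. The form $x\mapsto\tr(qx)$ and the element
$\sum_{i,j}e_{ij}q^{-1}\otimes e_{ji}$ make $k\subset M_2(k)$ strongly separable
of index $1$. Let $B\subset A$ be the extension constructed for
Theorem~\ref{main}(1), with left basis $1,a$. Then $B\subset M_2(A)$ is strongly
separable of index $t$, and $M_2(A)$ has the same centre and the same ideals as
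$A$. The eight units
\[
1,\quad 1+e_{12},\quad 1+e_{21},\quad e_{11}+e_{12}+e_{21},
\]
\[
1+ae_{12},\quad 1+ae_{21},\quad ae_{11}+e_{12}+e_{21},\quad
ae_{22}+e_{12}+e_{21}
\]
form a left $B$-basis of $M_2(A)$. Now apply Lemma~\ref{basis}(2).
\end{proof}

Finally, the examples of index $4$ are bundles of matrix algebras associated to
Hopf-Galois extensions with a classical structure group. The argument is the usual
passage from monoidal functors to torsors; compare \cite{Ulb}.

\begin{proposition}
Let $k=\mathbb C$, $t=4$ and $K=PGL_2(\mathbb C)$. For either extension
$B\subset A$ in Theorem~\ref{main}, there is an $\mathcal O(K)$-Galois extension
$B\subset R$ such that $A\cong(R\otimes M_2(\mathbb C))^K$ as algebras.
\end{proposition}
\begin{proof}
The non-crossing partitions with all labels equal to $1$ span a monoidal
subcategory $\mathcal N$ of $\C^G$. The Frobenius algebra $M_2(\mathbb C)$, with
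counit $2\,\tr$, defines a fully faithful monoidal functor from $\mathcal N$ to
the rational $K$-modules; this is the Temperley--Lieb description of the
invariants of $PGL_2$ (see \cite{Ban}). Every irreducible $K$-module is a summand
of a tensor power of $M_2(\mathbb C)$. Hence the functor from $\mathcal N$ to
$B$-bimodules extends to a strong monoidal functor $\Phi$ on all rational
$K$-modules. It preserves direct sums and takes the algebra $M_2(\mathbb C)$ to
$A$.

Let $K$ act on $\mathcal O(K)$ by left translations, and put
$R=\Phi(\mathcal O(K))$. Right translations induce a rational action of $K$ on the
algebra $R$. For a $K$-module $V$, the isomorphism
$V\cong(\mathcal O(K)\otimes V)^K$ gives $\Phi(V)\cong(R\otimes V)^K$, compatibly
with products. Taking $V=\mathbb C$ and $V=M_2(\mathbb C)$ gives $R^K=B$ and the
stated description of $A$. The canonical map $R\otimes_BR\to R\otimes\mathcal O(K)$
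is the image under $\Phi$ of the bijective canonical map of $\mathcal O(K)$, so it
is bijective.
\end{proof}

\end{document}
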